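# First-Order Definability and Ambiguity of Weighted Automata over Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droste and Gastin proved that weighted first-order logic defines the same series as the weighted automata that are aperiodic and polynomially ambiguous. They asked whether definability in this logic can be decided. For languages, the answer is read off the syntactic monoid. For series, this monoid is usually infinite, and its groups do not by themselves rule out definability.

We solve the problem over fields. A rational series is first-order definable if and only if the matrices of its minimal representation have their eigenvalues in the field and satisfy one explicit identity. Over the rationals, the problem is PSPACE-complete. The proof uses the covering framework of Place and Zeitoun. We extend their construction of star-free covers from finite rating sets to rating sets of finite height, and we rate a language by the vector space that its matrices span.

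We also show that over number fields, one can decide whether a weighted automaton is equivalent to a polynomially ambiguous one, and whether it is equivalent to a finitely ambiguous one. No assumption is made on the alphabet or on the transition matrices.

## 1. Introduction

A regular language is definable in first-order logic exactly when its syntactic monoid is aperiodic. This theorem of Schützenberger, McNaughton and Papert [20, 13] provides two things. One is an equivalence between a logic and a class of automata. The other is an algorithm, which tells from an arbitrary automaton whether an equivalent first-order sentence exists.

Weighted automata [19] compute a value for every word, that is, a *series*. Droste and Gastin described them by a weighted monadic second-order logic [7], and later identified its first-order fragment, wFO [8]. This fragment corresponds to the weighted automata that are aperiodic and polynomially ambiguous. The equivalence thus survives in the weighted setting. They left the existence of an algorithm open, and noted that it may depend on the semiring of weights.

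A related line of work asks how far the ambiguity of an automaton can be reduced when the weights lie in a field. Bell and Smertnig characterized the series computed by unambiguous automata [1] and proved that this class is decidable [2]. Complexity bounds followed [3, 11]. For finite and polynomial ambiguity, the results known to us concern special cases. Kostolányi studied one-letter alphabets [12]. Puch and Smertnig [17] obtained characterizations, with algorithmic consequences, when all transition matrices are invertible.

Deciding wFO over a field raises three difficulties.

1. The canonical object attached to a series is an infinite monoid of matrices. No finite aperiodic monoid is visible in it.
2. Periodic behavior can be first-order definable. The words of even length have characteristic series $\frac12(1+(-1)^{|w|})$, which is in wFO over $\mathbb Q$.
3. The input may be exponentially ambiguous, so one must also determine whether this ambiguity can be removed.

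**Contributions.** We characterize wFO over every field by two conditions on the minimal representation (Theorem 5.1). Definability is therefore decidable over number fields and finite fields, among others. Over $\mathbb Q$ it is PSPACE-complete, as it is for languages (Theorem 5.6). The argument has three steps.

***First step: Rating a language by a vector space.*** Place and Zeitoun [16] measure the quality of a cover of $A^*$ by a morphism into a finite idempotent semiring, called a *rating map*. They describe the ratings achieved by star-free covers through a few closure operations. We show that such covers still exist when the semiring is infinite but has finite height (Theorem 3.1). This applies to the subspaces of a matrix algebra.

***Second step: From covers to automata.*** A quadratic identity forces certain blocks of the Hankel matrix of a series to have rank at most one. There are infinitely many such blocks. The first step replaces them by finitely many star-free ones, which become the states of an aperiodic unambiguous automaton (Theorem 4.1).

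***Third step: Reducing to rank one.*** In each irreducible factor of the minimal representation, we consider a word whose matrix has the least nonzero rank. Our conditions force this rank to be one, and the second step then applies.

The third step also works without aperiodicity. Combining it with the theorems of Bell and Smertnig, we prove that polynomial ambiguity and finite ambiguity are decidable for all weighted automata over number fields (Corollary 6.3).

Several ingredients come from earlier work. For finite rating sets, Theorem 3.1 is due to Place and Zeitoun [15, 16] and goes back to Henckell [10]. We keep their induction, which follows Wilke [22], and supply a new base case. The automaton of Section 4 is a bimachine in the manner of Reutenauer and Schützenberger [18]. Studying a matrix semigroup through its elements of least rank is classical [14]. Pumping criteria for unambiguity appear in [11] for polynomially ambiguous inputs, and the conditions on groups in Section 6 correspond to those of [17]. Finally, first-order definability was decided for rational transductions in [9], and for $\mathbb Z$-polyregular functions in [6]. The latter have polynomial growth, and their logic has no product quantifier.

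**Organization.** Section 2 fixes the terminology. Section 3 constructs star-free covers. Section 4 applies them to the fragment of wFO without sums, and Section 5 treats the full logic. Section 6 is devoted to polynomial and finite ambiguity.

## 2. Preliminary definitions

We fix a finite alphabet $A$ and a field $\mathbb F$. A language is star-free if and only if it is first-order definable, if and only if it is recognized by a finite aperiodic monoid [20, 13]. We use these equivalences freely.

### 2.1. Weighted automata

A *series* is a map $f:A^*\to\mathbb F$. An *automaton* $\mathcal A=(Q,\lambda,\theta,\gamma)$ consists of a finite set of states, a row vector $\lambda$, a morphism $\theta:A^*\to\mathbb F^{Q\times Q}$ and a column vector $\gamma$. It computes the series $w\mapsto\lambda\theta(w)\gamma$. Such a series is called *rational*.

The nonzero entries of $\lambda$, $\gamma$ and the matrices $\theta(a)$ define a nondeterministic automaton. We always assume that each state lies on an accepting run. We call $\mathcal A$ *unambiguous*, *finitely ambiguous* or *polynomially ambiguous* when the number of accepting runs on $w$ is bounded by $1$, by a constant, or by a polynomial in $|w|$. A series has one of these properties when some automaton computing it does.

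The *transition morphism* $\beta:A^*\to M$ maps $w$ to the set of pairs $(p,q)$ such that $w$ labels a run from $p$ to $q$. We take it to be surjective. The automaton is *aperiodic* when $M$ is. Equivalently, each language $L_{p,q}=\{w\mid(p,q)\in\beta(w)\}$ is star-free.

In a polynomially ambiguous automaton, no state has two distinct cycles with the same label. In a finitely ambiguous one, moreover, no $\beta(w)$ contains $(p,p)$, $(p,q)$ and $(q,q)$ with $p\ne q$ [21].

**Lemma 2.1.** *Let $\mathcal A$ be polynomially ambiguous.*

1. *Each series $w\mapsto\theta(w)_{qq}$ is computed by an unambiguous automaton, which is aperiodic if $\mathcal A$ is. It is nonzero exactly when $(q,q)\in\beta(w)$.*
2. *Let $s\in M$. If $s$ is idempotent or $\mathcal A$ is aperiodic, then the graph $s$ has no cycle through two distinct states. Hence, for some ordering of $Q$, all matrices $\theta(w)$ with $\beta(w)=s$ are upper triangular.*

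*Proof.* For the first item, make $q$ the only initial and final state. For the second, both hypotheses imply that $s^n$ is eventually constant. If $p\neq q$ lie on a cycle of $s=\beta(w)$, then $(p,p)$, $(p,q)$ and $(q,p)$ belong to $s^n$ for large $n$. This gives two cycles at $p$ labeled $w^{2n}$, a contradiction. ∎

### 2.2. Weighted first-order logic

The formulas $\Phi$ of wFO are given by the following grammar, where $c\in\mathbb F$ and $\varphi$ is an ordinary first-order formula over words:
$$\Psi::=c\mid\varphi\,?\,\Psi:\Psi\qquad\qquad\Phi::=0\mid\textstyle\prod_x\Psi\mid\varphi\,?\,\Phi:\Phi\mid\Phi+\Phi\mid\sum_x\Phi .$$
The quantifiers take the product and the sum over all positions, and $\varphi\,?\,\cdot:\cdot$ is a conditional. We write $\mathrm{wFO}_+$ for the fragment without $\sum_x$, and $\mathrm{wFO}_0$ for the fragment with neither $\sum_x$ nor $+$.

**Theorem 2.2** (Droste and Gastin [8]). *A series is definable in $\mathrm{wFO}$, $\mathrm{wFO}_+$ or $\mathrm{wFO}_0$ if and only if it is computed by an aperiodic automaton that is, respectively, polynomially ambiguous, finitely ambiguous or unambiguous.*

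From now on, these three names denote the classes of series given by automata.

The conventions of [8] differ slightly from ours, with no effect on the classes. The empty word is ignored there, and each class is closed under changing the value at $\varepsilon$. Initial and final weights can be moved to the first and last transitions. Transitions of weight zero can be deleted: the property in Lemma 2.1(2) survives deletion, and it implies aperiodicity.

**Definition 2.3** (Membership problem for a class $\mathcal C$ of series).
**Input:** An automaton $\mathcal A$ over $\mathbb F$.
**Question:** Does the series computed by $\mathcal A$ belong to $\mathcal C$?

A *shift* of $f$ is a series $w\mapsto f(xwz)$. The *restriction* of $f$ to a language $L$ agrees with $f$ on $L$ and vanishes elsewhere. The *Cauchy product* of $f_1,\dots,f_k$ maps $w$ to $\sum_{w=w_1\cdots w_k}f_1(w_1)\cdots f_k(w_k)$.

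**Fact 2.4.** *Let $\mathcal C$ be the class of polynomially ambiguous series, the class of finitely ambiguous series, $\mathrm{wFO}$ or $\mathrm{wFO}_+$. Call a language* admissible *if it is regular in the first two cases, and star-free in the last two.*

1. *The class $\mathcal C$ contains the constant series. It is closed under linear combinations, pointwise products, shifts and restrictions to admissible languages.*
2. *The polynomially ambiguous series and $\mathrm{wFO}$ are closed under Cauchy products.*
3. *If $f_1,\dots,f_k\in\mathcal C$ vanish outside admissible languages $L_1,\dots,L_k$, and no word has two factorizations in $L_1\cdots L_k$, then their Cauchy product belongs to $\mathcal C$.*

*Proof.* Use disjoint unions, direct products, changes of initial and final vectors, and concatenations of automata. The new languages $L_{p,q}$ are built from the old ones by Boolean operations and concatenation, so they remain star-free. For the third item, first take the product of the automaton for $f_i$ with the minimal automaton of $L_i$. Only one factorization then contributes runs. ∎

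### 2.3. Representations

A *representation* is a morphism $\nu:A^*\to\mathbb F^{n\times n}$, acting on row vectors. Its *entries* are the series $w\mapsto\nu(w)_{ij}$. A *subquotient* of $\nu$ is the representation induced on $W/W'$, for invariant subspaces $W'\subseteq W$. In a suitable basis, $\nu$ is block upper triangular with irreducible diagonal blocks, its *composition factors*. We use the same terms for representations of subsemigroups of $A^*$.

A set of matrices is *triangularizable* or *diagonalizable* when a single change of basis over $\mathbb F$ makes all its members upper triangular or diagonal. The next fact follows from the Jordan–Hölder theorem.

**Fact 2.5.** *Let $T$ be a subsemigroup of $A^*$ on which $\theta$ is upper triangular. Every subquotient of $\theta|_T$ is triangularizable. In a triangular form, each of its diagonal entries coincides on $T$ with a diagonal entry of $\theta$.*

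A rational series $f$ has a *minimal representation* $\mu$, unique up to a change of basis. An automaton is minimal exactly when the vectors $\lambda\theta(w)$ span all rows and the vectors $\theta(w)\gamma$ span all columns. The minimal representation is a subquotient of the representation of every automaton computing $f$. It is computed by linear algebra, and equivalence of automata is decidable [19, 4].

**Fact 2.6.** *Let $Y$ be a $d\times d$ matrix and $p$ a polynomial function on matrices. If $p(Y^n)=0$ for all large $n$, then $p(Y^n)=0$ for all $n\ge d$.*

*Proof.* The Fitting decomposition gives a matrix $E$ and an invertible matrix $Z$ with $Y^n=EZ^n$ for $n\ge d$. The substitution $X\mapsto XZ$ acts invertibly on the finite-dimensional space of polynomials of degree at most $\deg p$. Thus $p(EZ^n)$ satisfies a linear recurrence with nonzero constant coefficient, which can be run backwards. ∎

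Let $e$ be a word such that $\nu(e)$ has rank $r\geq1$. Write $\nu(e)=UV$ with $U\in\mathbb F^{n\times r}$ and $V\in\mathbb F^{r\times n}$. The *local series* of $\nu$ at $e$ is the matrix-valued series
$$g_e(w)=V\nu(w)U .$$
The *local group* $G_e\subseteq GL_r(\mathbb F)$ is generated by the invertible values of $g_e$. Both are defined up to conjugation. We have
$$g_e(w)g_e(w')=g_e(wew'),\qquad V\nu(we)=g_e(w)V,\qquad\nu(ewe)=Ug_e(w)V.\tag{2.1}$$
In particular, $\nu(we)$ preserves the row space of $V$ and acts on it as $g_e(w)$.

**Lemma 2.7.** *Let $\nu$ be irreducible, and let $\nu(e)$ have the least nonzero rank $r$ in $\nu(A^*)$.*

1. *Every value of $g_e$ is zero or invertible. The invertible values form a nonempty semigroup that acts irreducibly on $\mathbb F^r$.*
2. *Every entry of $\nu$ is a linear combination of shifts of entries of $g_e$.*

*Proof.* By irreducibility, the rows of the matrices $V\nu(x)$ span all rows, and the columns of the matrices $\nu(z)U$ span all columns. This proves the second item, and shows that $g_e\ne0$.

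By (2.1), $g_e(w)$ has the rank of $\nu(ewe)$, which is $0$ or $r$. The invertible values are closed under products, also by (2.1). Let $W\neq0$ be invariant under them. The spaces $WV\nu(w)$ span $\mathbb F^n$. Multiplying by $U$, the spaces $Wg_e(w)$ span $\mathbb F^r$. They lie in $W$, so $W=\mathbb F^r$. ∎

**Lemma 2.8.** *If the entries of all composition factors of $\mu$ are polynomially ambiguous (resp. in $\mathrm{wFO}$), then so are the entries of $\mu$.*

*Proof.* Put $\mu$ in block triangular form. For $i<j$, its blocks satisfy
$$\mu_{ij}(w)=\sum_{i<k\le j}\ \sum_{w=uav,\ a\in A}\mu_{ii}(u)\mu_{ik}(a)\mu_{kj}(v).$$
Conclude by induction on $j-i$ and Fact 2.4. ∎

## 3. Rating maps and star-free covers

This section contains the main tool of the paper. We first adapt the definitions of [16] to infinite rating sets. We then state the result, derive the form in which it will be used, and prove it.

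### 3.1. Rating sets of finite height

Let $R$ be a semiring with idempotent addition. It is ordered by $r\le s$ when $r+s=s$, and both operations are increasing. We assume that $R$ has *finite height*: the lengths of its chains are bounded. The *height* of $r$ is the greatest length of a chain below $r$. Every infinite sum in $R$ equals one of its finite subsums, and multiplication distributes over such sums.

A morphism $\rho:A^*\to(R,\cdot)$ extends to languages by $\rho(K)=\sum_{w\in K}\rho(w)$. It satisfies
$$\rho(K\cup L)=\rho(K)+\rho(L)\quad\text{and}\quad\rho(KL)=\rho(K)\rho(L).$$
We call $\rho$ a *rating map*. For finite $R$, these are the nice multiplicative rating maps of [16].

For $r\in R$, the sums $\sum_{k\ge n}r^k$ decrease with $n$, so they are eventually constant. We write $r^\sharp$ for their final value. Note that $r\,r^\sharp=r^\sharp$. A set $S\subseteq R$ is *saturated* when it is closed under the following operations:

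1. **Downset:** if $r\in S$ and $r'\le r$, then $r'\in S$.
2. **Multiplication:** if $r,s\in S$, then $rs\in S$.
3. **Iteration:** if $r\in S$, then $r^\sharp\in S$.

When $R$ is finite, iteration can be replaced by the operation $r\mapsto r^\omega+r^{\omega+1}$ of [16].

**Theorem 3.1.** *Let $\rho$ be a rating map into a semiring of finite height. Let $S$ be a saturated set containing $\rho(a)$ for all $a\in A$. Then $A^+$ has a finite partition into star-free languages $K$ such that $\rho(K)\in S$.*

We first draw the consequence for matrices. For $N\ge1$, let $\approx_N$ be the least congruence on $A^*$ such that $y^N\approx_Ny^{N+1}$ for all words $y$.

**Corollary 3.2.** *Let $\theta$ be a representation and $N\ge1$. There is a morphism $\alpha$ from $A^*$ onto a finite aperiodic monoid with the following property. For every element $s$, there is a $\approx_N$-class $C$ such that*
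$$\operatorname{span}\theta(\alpha^{-1}(s))\subseteq\operatorname{span}\theta(C).$$

*Proof.* Let $R$ be the set of subspaces of the matrix algebra. Addition is the sum of subspaces, and $XY$ is the span of the products. This semiring has finite height, and $\rho(K)=\operatorname{span}\theta(K)$ is a rating map.

Let $S$ consist of the subspaces contained in $\rho(C)$ for some $\approx_N$-class $C$. It is closed under downset. It is closed under multiplication because $\approx_N$ is a congruence. If $y\in C$, every word of $\bigcup_{k\ge N}C^k$ is equivalent to $y^N$, so $S$ is closed under iteration.

Apply Theorem 3.1, and let $\alpha$ be an aperiodic morphism recognizing $\{\varepsilon\}$ and all members of the partition. ∎

**Remark 3.3.** In general $\approx_N$ has infinitely many classes, and $\alpha^{-1}(s)$ is not contained in $C$. The two languages are compared only through their ratings.

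### 3.2. Proof of Theorem 3.1

We fix $R$ and $S$, and let the alphabet and $\rho$ vary. Put $t=\rho(A^+)$. We use induction on two parameters, in lexicographic order:

1. the height of $t$;
2. the size of $A$.

There is nothing to prove for the empty alphabet. If $A=\{a\}$, choose $n\geq1$ with $\rho(a^na^*)=\rho(a)^\sharp$, and take the languages $\{a\},\dots,\{a^{n-1}\},a^na^*$. Assume now that $|A|\ge2$. Every letter $a$ satisfies $\rho(a)t\le t$ and $t\rho(a)\le t$.

**Base case: $\rho(a)t=t=t\rho(a)$ for every letter $a$.** We show that $t\in S$, so that the partition $\{A^+\}$ suffices.

Let $T\subseteq S$ be the closure of $\{\rho(a)\mid a\in A\}$ under multiplication and iteration. Both operations preserve the equalities $rt=t=tr$, which therefore hold for all $r\in T$. For $r\in T$, define
$$\ell(r)=\sum\{x\in R\mid xr\le r\}.$$
Thus $x\le\ell(r)$ if and only if $xr\le r$. Choose $r\in T$ such that $\ell(r)$ is maximal.

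Let $w\in A^+$ and $q=(r\rho(w))^\sharp\in T$. Then $q=r\rho(w)q$, which has two consequences. First, $\ell(r)q\le q$, so $\ell(r)\le\ell(q)$, and equality holds by maximality. Second, $r\rho(w)\le\ell(q)$. Together they give $r\rho(w)r\le r$. Summing over $w\in A^+$, we obtain
$$t=rtr\le r .$$
Hence $t\in S$ by closure under downset.

**Inductive case: $\rho(a)t<t$ for some letter $a$.** The case $t\rho(a)<t$ is symmetric.

Let $B=A\setminus\{a\}$. The one-letter case gives a suitable partition $\mathbf G$ of $a^+$. Since $\rho(B^+)\le t$ and $|B|<|A|$, induction gives a suitable partition $\mathbf H$ of $B^+$.

Consider the alphabet $C=\mathbf G\times\mathbf H$ and the rating map $\tau$ defined by $\tau(G,H)=\rho(G)\rho(H)\in S$. We have
$$\tau(C^+)=\rho\big((a^+B^+)^+\big)\le\rho(a)t<t .$$
Induction gives a star-free partition $\mathbf L$ of $C^+$ whose $\tau$-ratings lie in $S$. For $L\in\mathbf L$, let
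$$\widehat L=\bigcup_{(G_1,H_1)\cdots(G_n,H_n)\in L}G_1H_1\cdots G_nH_n .$$
These languages partition $(a^+B^+)^+$, and $\rho(\widehat L)=\tau(L)\in S$.

They are also star-free. The factors in $a^+B^+$ begin at the positions labeled $a$ that are first or follow a letter of $B$. These positions are first-order definable. Membership of such a factor in $GH$ is expressed by relativizing a sentence for $GH$. Substituting these formulas into a sentence for $L$ defines $\widehat L$.

Finally, every word factors uniquely in $B^*(a^+B^+)^*a^*$. Take all products $H\widehat LG$ with $H\in\mathbf H$, $L\in\mathbf L$ and $G\in\mathbf G$, where one or two of the three factors may be omitted. They partition $A^+$ and are star-free. Their ratings lie in $S$ by closure under multiplication. ∎

## 4. First application: the logic without sums

### 4.1. Characterization

Let $k\ge1$. A series $g$ is *$k$-balanced* when, for all words $x,y,z,y',z'$, the values $g_{ij}=g(xy^{k+i}z\,y'^{\,k+j}z')$ satisfy
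$$g_{00}\,g_{11}=g_{01}\,g_{10}.$$
Take $y'=y$ and an empty middle word, and absorb extra copies of $y$ into $x$. We find that every sequence $a_n=g(xy^nz)$ satisfies
$$a_na_{n+2}=a_{n+1}^2\qquad\text{for }n\ge2k.\tag{4.1}$$

**Theorem 4.1.** *Let $g$ be computed by an automaton with $d\geq1$ states. The following are equivalent:*

1. *$g\in\mathrm{wFO}_0$;*
2. *$g$ is $d$-balanced;*
3. *$g$ is $k$-balanced for some $k$.*

**Example 4.2.** Two iterated words are needed in the definition. Over $\mathbb Q$, let $g(w)=(-1)^{|w|_a|w|_b}$. Every sequence $g(xy^nz)$ is geometric, because $n^2\equiv n\pmod 2$. Yet the identity fails for $y=a$ and $y'=b$.

### 4.2. Soundness

The implication $1\Rightarrow2$ rests on the following lemma.

**Lemma 4.3.** *Let $g\in\mathrm{wFO}_0$, and let $x,y,z,y',z'$ be words. There are an integer $n_0$ and scalars $c,\kappa,\kappa'$ such that*
$$g(xy^{n_0+n}z\,y'^{\,n_0+m}z')=c\,\kappa^n\kappa'^{\,m}\qquad\text{for all }n,m\ge0 .$$

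*Proof.* Take an aperiodic unambiguous automaton for $g$. Choose $n_0\ge|Q|$ such that the powers of $\beta(y)$ and $\beta(y')$ are constant from $n_0$ on. If there is no accepting run for $n=m=0$, there is none for any $n,m$, and we let $c=0$.

Otherwise, this run visits some state twice at the boundaries of the $n_0$ copies of $y$. By Lemma 2.1(2), it contains a cycle labeled by a single copy of $y$. The same holds for $y'$. Repeating these cycles gives the unique accepting run for each pair $n,m$. Let $\kappa$ and $\kappa'$ be their weights. ∎

Put $h(n,m)=g(xy^nz\,y'^{\,m}z')$. By the lemma,
$$h(n,m)h(n+1,m+1)-h(n,m+1)h(n+1,m)=0$$
for all large $n,m$. If $\theta$ is the given representation of dimension $d$, the left side is a polynomial in the entries of $\theta(y)^n$ and $\theta(y')^m$. Applying Fact 2.6 to $n$ and then to $m$ gives the equality for $n=m=d$.

The implication $2\Rightarrow3$ is trivial.

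### 4.3. Completeness

Let $g$ be $k$-balanced and computed by $(Q,\lambda,\theta,\gamma)$. Set $N=2k+1$.

**Lemma 4.4.** *For any two $\approx_N$-classes $C$ and $C'$, the matrix $(g(uv))_{u\in C,\,v\in C'}$ has rank at most one.*

*Proof.* A *step* replaces a factor $y^N$ by $y^{N+1}$, or conversely. Equivalent words are connected by steps. Equation (4.1) for $n=N-1$ and $n=N$ shows that $a_N=0$ if and only if $a_{N+1}=0$. So our matrix is zero or has no zero entry.

Assume the latter. If $u,u'\in C$ differ by a step, and so do $v,v'\in C'$, balance gives
$$g(u'v)/g(uv)=g(u'v')/g(uv').$$
Hence this ratio is constant on $C'$, and the rows of $u$ and $u'$ are proportional. By connectedness, all rows are proportional. ∎

Let $\alpha:A^*\to M$ be given by Corollary 3.2. By the lemma, the bilinear form $(X,Y)\mapsto\lambda XY\gamma$ has rank at most one on $\operatorname{span}\theta(C)\times\operatorname{span}\theta(C')$, and hence on any pair of subspaces of these spans. It follows that for all $s,t\in M$, the functions
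$$\alpha^{-1}(t)\to\mathbb F,\quad v\mapsto g(uv)\qquad(u\in\alpha^{-1}(s))$$
span a space $W_{s,t}$ of dimension at most one. Let $\phi_{s,t}$ be a generator, possibly zero.

For a letter $a$, the function $v\mapsto\phi_{s,\alpha(a)t}(av)$ on $\alpha^{-1}(t)$ belongs to $W_{s\alpha(a),t}$. Write it as $\pi(s,a,t)\,\phi_{s\alpha(a),t}$ for a scalar $\pi(s,a,t)$. Likewise, on $\alpha^{-1}(t)$ we have $g=\iota_t\,\phi_{1,t}$ for a scalar $\iota_t$. Define an automaton with states $M\times M$ as follows:

- the state $(1,t)$ has initial weight $\iota_t$;
- there is a transition $(s,\alpha(a)t)\xrightarrow{a}(s\alpha(a),t)$ of weight $\pi(s,a,t)$;
- the state $(s,1)$ has final weight $\phi_{s,1}(\varepsilon)$.

All other weights are zero. On input $w$, an accepting run must be in state $(\alpha(u),\alpha(v))$ at each cut $w=uv$, so the automaton is unambiguous. Along this sequence of states, the weight accumulated on $u$, multiplied by $\phi_{\alpha(u),\alpha(v)}(v)$, equals $g(w)$. This follows by induction on $|u|$. Taking $v=\varepsilon$ shows that the automaton computes $g$.

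It remains to check aperiodicity. A word $w$ labels a run from $(s,t)$ to $(s',t')$ exactly when $s\alpha(w)=s'$, $\alpha(w)t'=t$, and $\pi(s\alpha(u),a,\alpha(v)t')\ne0$ for every factorization $w=uav$ with $a\in A$. Since $M$ is aperiodic, this is a first-order property of $w$. Thus $g\in\mathrm{wFO}_0$, and Theorem 4.1 is proved. ∎

## 5. Second application: full weighted first-order logic

### 5.1. Characterization

A representation $\nu$ is *$k$-balanced* when, for all words $y,z,y',z'$, the matrices $H_{ij}=\nu(y^{k+i}z\,y'^{\,k+j}z')$ are such that
$$H_{00}H_{11}-H_{01}H_{10}\ \text{ is nilpotent.}$$
It is *split* when all eigenvalues of all matrices $\nu(w)$ belong to $\mathbb F$. Both properties pass to subquotients.

**Theorem 5.1.** *Let $f$ be a nonzero rational series over any field, with minimal representation $\mu$ of dimension $d$. Then $f\in\mathrm{wFO}$ if and only if $\mu$ is split and $d$-balanced.*

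**Example 5.2.** The characteristic series of $(aaa)^*$ has a commutative, hence balanced, minimal representation. It is split over $\mathbb Q(e^{2i\pi/3})$ but not over $\mathbb Q$. So definability depends on the field.

**Corollary 5.3.** *Membership in $\mathrm{wFO}$ is decidable over every computable field in which the roots of a polynomial can be computed.*

*Proof.* Run two searches in parallel. One enumerates the aperiodic polynomially ambiguous automata and tests them for equivalence with the input. The other enumerates words and looks for a violation of either condition. By Theorem 5.1, exactly one search stops. ∎

### 5.2. Soundness

Let $(Q,\lambda,\theta,\gamma)$ be an aperiodic polynomially ambiguous automaton for $f$. By Lemma 2.1(2), each $\theta(w)$ is triangular for some ordering of $Q$. So $\theta$ is split, and so is its subquotient $\mu$.

Put $w_{n,m}=y^nz\,y'^{\,m}z'$. For large $n,m$, these words have the same image under $\beta$, so their matrices are triangular for a common ordering. By Lemmas 2.1(1) and 4.3, for large $n,m$ the matrix
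$$\theta(w_{n,m})\theta(w_{n+1,m+1})-\theta(w_{n,m+1})\theta(w_{n+1,m})$$
has zero diagonal. It is therefore nilpotent. The corresponding matrix for $\mu$ is nilpotent too, so its $d$-th power vanishes. Applying Fact 2.6 to $n$ and then to $m$ gives the same conclusion for $n=m=d$.

### 5.3. Completeness

The converse uses two lemmas.

**Lemma 5.4.** *If $\nu$ is irreducible, split and $k$-balanced, then some matrix $\nu(e)$ has rank one.*

**Lemma 5.5.** *If $\nu$ is $k$-balanced and $\nu(e)$ has rank one, then the series $g_e$ is $k$-balanced.*

Assume them for the moment. Let $\mu$ be split and $d$-balanced, and let $\nu$ be one of its composition factors. The lemmas and Theorem 4.1 give a word $e$ such that $\nu(e)$ has rank one and $g_e\in\mathrm{wFO}_0$. By Lemma 2.7(2) and Fact 2.4, the entries of $\nu$ are in wFO. By Lemma 2.8, so are those of $\mu$. Hence $f\in\mathrm{wFO}$.

*Proof of Lemma 5.4.* Let $\nu(e)$ have the least nonzero rank $r$, and let $\Gamma$ be the semigroup of invertible values of $g_e$. It acts irreducibly on $\mathbb F^r$ by Lemma 2.7.

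Apply the hypotheses to words of the form $we$, and restrict to the row space of $V$ using (2.1). We find that the elements of $\Gamma$ have their eigenvalues in $\mathbb F$. Moreover, for $Y,Z,Y',Z'\in\Gamma$ and $H_{ij}=Y^{k+i}ZY'^{\,k+j}Z'$,
$$(H_{00}H_{11}-H_{01}H_{10})^r=0 .$$
This polynomial identity extends to the Zariski closure of $\Gamma$ in $GL_r(\mathbb F)$. A nonempty closed subsemigroup of $GL_r(\mathbb F)$ is a group, so the identity holds throughout $G_e$.

Given $X,X_1,X_2\in G_e$, choose
$$Y=X_1X^{-1},\qquad Z=Y^{-k}X,\qquad Y'=X_2,\qquad Z'=X_2^{-k}.$$
Then $H_{00}=X$, $H_{10}=X_1$, $H_{01}=XX_2$ and $H_{11}=X_1X_2$. Therefore
$$X(X_1X_2-X_2X_1)\ \text{ is nilpotent.}$$

Consider a composition factor of $G_e$ over the algebraic closure of $\mathbb F$. By Burnside's theorem, the images of the matrices $X$ span the full matrix algebra. Taking traces shows that $X_1X_2-X_2X_1$ vanishes in this factor, which thus has dimension one. Hence $G_e$ is triangular in some basis over the algebraic closure.

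In the $\mathbb F$-algebra spanned by $G_e$, the ideal generated by the matrices $X_1X_2-X_2X_1$ is consequently nilpotent. A nilpotent ideal annihilates an irreducible module, so $\Gamma$ is commutative. Each element of $\Gamma$ has a nonzero eigenspace in $\mathbb F^r$, which is invariant under $\Gamma$. By irreducibility, all these elements are scalar and $r=1$. ∎

*Proof of Lemma 5.5.* Fix $x,y,z,y',z'$ and let $g_{ij}=g_e(xy^{k+i}z\,y'^{\,k+j}z')$. Apply the hypothesis with $z'ex$ in place of $z'$. Then $H_{ij}=U_{ij}V'$, where $U_{ij}=\nu(y^{k+i}z\,y'^{\,k+j}z')U$ is a column and $V'=V\nu(x)$ is a row. Since $V'U_{ij}=g_{ij}$, and nilpotent matrices have trace zero,
$$0=\operatorname{tr}(H_{00}H_{11}-H_{01}H_{10})=g_{00}g_{11}-g_{01}g_{10}.$$
This proves the lemma, and with it Theorem 5.1. ∎

### 5.4. Complexity

**Theorem 5.6.** *Over $\mathbb Q$, with weights written in binary, membership in $\mathrm{wFO}$ and membership in $\mathrm{wFO}_0$ are PSPACE-complete.*

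*Proof.* The minimal representation $\mu$ is computed in polynomial time. We test the two conditions of Theorem 5.1 in turn, and then prove hardness.

**Testing balance.** The two products $H_{00}H_{11}$ and $H_{01}H_{10}$ are images of words of equal length. We may therefore scale the matrices $\mu(a)$ by a common denominator and assume that they have integer entries.

The entries of $(H_{00}H_{11}-H_{01}H_{10})^d$ are polynomials of degree at most $\delta=O(d^2)$ in the entries of $\mu(y),\mu(z),\mu(y'),\mu(z')$. Let $\mathbf m(w)$ be the vector of all monomials of degree at most $\delta$ in the entries of $\mu(w)$. Its dimension is at most $D=(\delta+1)^{d^2}$. Since $\mathbf m(wa)$ depends linearly on $\mathbf m(w)$, the span of all these vectors is generated by words of length less than $D$.

Our polynomials are multilinear in the four vectors $\mathbf m(\cdot)$. So if balance fails, it fails for four words of length less than $D$. The resulting nonzero integer has at most exponentially many bits. It is thus nonzero modulo some prime with polynomially many bits.

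A nondeterministic machine guesses a modulus, and then guesses the four words letter by letter, keeping only the residues of their matrices. It accepts if the expression has a nonzero residue. By Savitch's theorem, balance is in PSPACE. The same procedure tests the second condition of Theorem 4.1, which handles $\mathrm{wFO}_0$.

**Testing that $\mu$ is split.** Assume that $\mu$ is $d$-balanced. Let $\mathfrak A$ be the $\mathbb Q$-algebra spanned by $\mu(A^*)$, let $\mathfrak J$ be its radical, and let $\mathfrak Z$ be the center of $\mathfrak A/\mathfrak J$. The simple components of $\mathfrak A/\mathfrak J$ are the algebras spanned by the composition factors of $\mu$. We claim that $\mu$ is split if and only if $\mathfrak Z$ is a product of copies of $\mathbb Q$.

If $\mu$ is split, each composition factor contains a matrix of rank one, by Lemma 5.4. A central element preserves the image of this matrix, so it has a rational eigenvalue. By irreducibility, it is scalar on that factor.

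Conversely, let $\nu$ be a composition factor whose algebra has center $\mathbb Q$. Over $\overline{\mathbb Q}$, it is a sum of $m$ copies of one irreducible representation $\nu'$. Lemmas 5.4 and 5.5, applied over $\overline{\mathbb Q}$, give a word $e$ such that $\nu'(e)$ has rank one and the local series of $\nu'$ at $e$ is balanced. This series is
$$w\mapsto\operatorname{tr}\nu'(we)=\tfrac1m\operatorname{tr}\nu(we),$$
so it is rational over $\mathbb Q$. By Theorem 4.1, it has an aperiodic unambiguous automaton over $\mathbb Q$, whose eigenvalues are rational by Lemma 2.1. Being irreducible, $\nu'$ is the minimal representation of this series over $\overline{\mathbb Q}$. Its eigenvalues are therefore rational too. This proves the claim.

In characteristic zero, $\mathfrak J=\{X\in\mathfrak A\mid\operatorname{tr}(XY)=0\text{ for all }Y\in\mathfrak A\}$. Hence a basis of $\mathfrak Z$ is computed in polynomial time by linear algebra. It remains to check that multiplication by each basis element has only rational eigenvalues, which takes polynomial space.

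**Hardness.** It is PSPACE-hard to decide whether the language $L$ of a complete deterministic automaton is star-free [5]. Give weight $1$ to the initial state and to all transitions, and give every state final weight $1$. Add a letter $\#$ leading from each state to the initial state, with weight $2$ from accepting states and weight $1$ from the others. Let $f$ be the resulting series.

If $L$ is star-free, the same construction on its minimal automaton is aperiodic and deterministic, so $f\in\mathrm{wFO}_0$.

Conversely, let $f\in\mathrm{wFO}$. The matrix $\mu(\#)$ has rank one. By Theorem 5.1 and Lemma 5.5, the series $w\mapsto f(\#w\#)$ is $d$-balanced, since it is a multiple of $g_\#$. Up to a nonzero constant, its value on $w\in A^*$ is $2$ if $w\in L$ and $1$ otherwise. Equation (4.1) then gives $xy^{2d}z\in L\iff xy^{2d+1}z\in L$ for all $x,y,z\in A^*$. Hence $L$ is star-free. ∎

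## 6. Polynomial and finite ambiguity

In this section, $\mathbb F$ is a number field. We use local series to decide the two remaining levels of ambiguity, as well as $\mathrm{wFO}_+$. Without aperiodicity, the role of Theorem 4.1 is played by the following result.

**Theorem 6.1** (Bell and Smertnig [1, 2]). *A rational series is unambiguous if and only if its nonzero values lie in a finitely generated subgroup of $\mathbb F^\times$. This property is decidable.*

### 6.1. Characterization

A group has a property *virtually* when some subgroup of finite index has it.

**Theorem 6.2.** *Let $f$ be a rational series with minimal representation $\mu$.*

1. *The series $f$ is polynomially ambiguous if and only if, for every subquotient $\nu$ of $\mu$ and every word $e$ with $\nu(e)\ne0$, the group $G_e$ is virtually triangularizable and the series $\det g_e$ is unambiguous.*
2. *It is finitely ambiguous if and only if it is polynomially ambiguous and all local groups of $\mu$ are virtually diagonalizable.*
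3. *It belongs to $\mathrm{wFO}_+$ if and only if it belongs to $\mathrm{wFO}$ and all local groups of $\mu$ are diagonalizable.*

**Corollary 6.3.** *Over a number field, membership is decidable for the polynomially ambiguous series, for the finitely ambiguous series, and for $\mathrm{wFO}_+$.*

To derive the corollary, we need finite witnesses for the failure of the conditions on groups. Given $r$, compute a common multiple $P$ of the orders of the roots of unity of degree at most $r^2$ over $\mathbb F$.

**Lemma 6.4.** *A group $G\subseteq GL_r(\mathbb F)$ is virtually triangularizable (resp. virtually diagonalizable) if and only if $\{h^P\mid h\in G\}$ is triangularizable (resp. diagonalizable).*

*Proof.* Suppose that a subgroup of finite index is triangular or diagonal. For $h\in G$, it contains some $h^{Pk}$ with $k\ge1$. By the choice of $P$, distinct eigenvalues of $h^P$ have distinct $k$-th powers. In characteristic zero, the minimal polynomials of $h^P$ and $h^{Pk}$ therefore have the same degree. So $h^P$ is a polynomial in $h^{Pk}$, and has the required shape.

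Conversely, let $H$ be the identity component of the Zariski closure of $G$. The subgroup $G\cap H$ has finite index in $G$ and is dense in $H$. The $P$-th power map of $H$ is dominant, since its differential at the identity is multiplication by $P$. Thus the $P$-th powers of elements of $G\cap H$ are dense in $H$. Any basis making them triangular or diagonal does the same for $H$. ∎

*Proof of Corollary 6.3.* As in Corollary 5.3, one search enumerates the automata of the required kind. A second search enumerates subquotients, given by pairs of invariant subspaces, together with words $e$ and finite subsets of $G_e$. It tests the conditions of Theorem 6.2 on them, using Theorem 6.1, Lemma 6.4 and Corollary 5.3.

Triangularizability and diagonalizability depend only on the span of a set, so their failure is witnessed by a finite subset. For finite sets, they are decided by computing common eigenvectors. Exactly one search stops. ∎

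### 6.2. Soundness

Let $\mathcal A=(Q,\lambda,\theta,\gamma)$ be a polynomially ambiguous automaton for $f$, with transition morphism $\beta:A^*\to M$. Let $\nu$ be a subquotient of $\mu$, hence of $\theta$, and let $\nu(e)\ne0$.

**Determinants.** Let $\Lambda\subseteq\mathbb F^\times$ be generated by the weights of $\mathcal A$, and let $\omega\geq1$ be such that all $\omega$-th powers in $M$ are idempotent. By Lemma 2.1, the nonzero eigenvalues of each $\theta(w^\omega)$ lie in $\Lambda$. By (2.1), $\det g_e(w)$ is a product of eigenvalues of $\nu(we)$. So it is zero or belongs to $\{c\in\mathbb F^\times\mid c^\omega\in\Lambda\}$, which is a finitely generated group. The series $\det g_e$ is rational, and Theorem 6.1 shows that it is unambiguous.

**Groups.** Let $T$ be the set of words $we$ with $g_e(w)$ invertible. We may assume that it is nonempty. By (2.1), it is a semigroup, and $\eta(we)=g_e(w)$ defines a subquotient $\eta$ of $\theta|_T$.

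Choose $t\in T$ such that $s=\beta(t)$ is an idempotent of the minimal ideal of $\beta(T)$. Then $\beta(tTt)$ is a group with identity $s$. Let $T_0=T\cap\beta^{-1}(s)$, and let $H$ be the group generated by $\eta(T_0)$. It is triangularizable, by Lemma 2.1(2) and Fact 2.5.

The semigroup $\eta(tTt)$ generates the group $G_e$, because $\eta(t)=\eta(t^4)\eta(t^3)^{-1}$. If $\mathcal A$ is aperiodic, then $tTt\subseteq T_0$, so $H=G_e$. In general, each $x\in tTt$ admits $\bar x\in tTt$, depending only on $\beta(x)$, with $x\bar x\in T_0$. Hence the cosets $H\eta(x)$, for $x\in tTt$, form a finite set. Right multiplication by an element of $\eta(tTt)$ maps this set injectively into itself. The set is thus invariant under $G_e$, and $H$ has finite index.

It remains to show that $H$ is diagonalizable when $\mathcal A$ is finitely ambiguous. Let $Q_1$ be the set of states with a loop in the transitive relation $s$. Let $Q_0$ consist of the other states that are successors in $s$ of a state of $Q_1$. By finite ambiguity, $s$ joins no two distinct states of $Q_1$. By transitivity, it leads from $Q_0$ only into $Q_0$. The subspaces
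$$0\subseteq\mathbb F^{Q_0}\subseteq\mathbb F^{Q_0\cup Q_1}\subseteq\mathbb F^Q$$
are therefore invariant under $\theta(T_0)$. The action is diagonal on the middle quotient and nilpotent on the other two.

This filtration induces one on $\eta|_{T_0}$. Its outer quotients vanish, since $\eta$ takes invertible values. So $\eta|_{T_0}$ is a subquotient of a diagonal representation, and $H$ is diagonalizable. This proves the forward implications of Theorem 6.2.

### 6.3. Completeness for polynomial ambiguity

**Lemma 6.5.** *Let $g$ be a square matrix of rational series and $L$ a regular language. Suppose that $g(L)$ lies in a virtually diagonalizable group, and $\det g(L)$ in a finitely generated subgroup of $\mathbb F^\times$. Then the entries of $g$ and of $w\mapsto g(w)^{-1}$, restricted to $L$, are finitely ambiguous.*

*Proof.* After conjugation, $g(L)\subseteq\Delta h_1\cup\dots\cup\Delta h_k$, where $\Delta$ is the space of diagonal matrices and the $h_j$ are invertible. We first partition $L$ into regular languages $L_j$ with $g(L_j)\subseteq\Delta h_j$, using the linear hull of [1].

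Choose $\lambda$ and $\theta$ such that the restriction of $g$ to $L$ is a linear function of $\lambda\theta(w)$. By Noetherianity, there is a least finite union of subspaces containing all vectors $\lambda\theta(w)$. Let $X_1,\dots,X_n$ be its maximal subspaces. Over an infinite field, a subspace contained in a finite union of subspaces lies in one of them. By minimality, each $X_i$ is thus mapped into some $\Delta h_j$, and each $X_i\theta(a)$ lies in some $X_{i'}$. Choosing such indices defines a deterministic automaton whose state after $w$ contains $\lambda\theta(w)$. This gives the partition.

On $L_j$, we have $g(w)h_j^{-1}=\operatorname{diag}(t_1(w),\dots,t_r(w))$ for rational series $t_i$. There is a finite set $S$ of primes of $\mathbb F$ such that, for $w\in L_j$, all $t_i(w)$ are $S$-integers and their product is an $S$-unit. Each $t_i(w)$ is then an $S$-unit. The $S$-units form a finitely generated group, so the restriction of $t_i$ to $L_j$ is unambiguous by Theorem 6.1. Inverting all nonzero weights gives an unambiguous automaton for $1/t_i$ on $L_j$. Conclude by Fact 2.4. ∎

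Assume the conditions of the first item of Theorem 6.2. Let $\nu$ be a composition factor of $\mu$, and let $\nu(e)$ have the least nonzero rank. The group $G_e$ has a triangularizable normal subgroup of finite index. The common eigenvectors of this subgroup span a nonzero $G_e$-invariant subspace, which is the whole space by Lemma 2.7. So $G_e$ is virtually diagonalizable.

Since $\det g_e$ is unambiguous, its support $L$ is regular. By Lemma 2.7, $g_e$ vanishes outside $L$. Lemma 6.5 shows that the entries of $g_e$ are finitely ambiguous, and hence so are those of $\nu$. By Lemma 2.8, $f$ is polynomially ambiguous.

### 6.4. Completeness for finite ambiguity

We treat the last two items together. Let $\mathcal C$ be the class of finitely ambiguous series for the second item, and $\mathrm{wFO}_+$ for the third. Let $(Q,\lambda,\theta,\gamma)$ be a polynomially ambiguous automaton for $f$, chosen aperiodic for the third item, with transition morphism $\beta:A^*\to M$.

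We prove that, for every $s\in M$, the entries of $\mu$ restricted to $\beta^{-1}(s)$ belong to $\mathcal C$. We use induction along Green's preorder $\le_{\mathcal J}$, starting from the top. Let $J$ be the $\mathcal J$-class of $s$.

**Words with few factors in $J$.** Let $E$ consist of $\varepsilon$ and the words whose image is strictly above $J$. Define
$$D=EA\cap\beta^{-1}(J),\qquad D'=AE\cap\beta^{-1}(J).$$
These languages are admissible in the sense of Fact 2.4. Moreover, $D$ is a prefix code and $D'$ is a suffix code.

By Ramsey's theorem, choose $m$ such that every product of $m$ words contains $2^d$ consecutive nonempty groups of them with the same idempotent image. Here $d$ is the dimension of $\mu$. From a word of $\beta^{-1}(s)$, remove up to $m$ prefixes in $D$, and then up to $m$ suffixes in $D'$. This shows that
$$\beta^{-1}(s)\subseteq\bigcup_{i<m}D^iE\ \cup\ \bigcup_{i<m}D^mED'^{\,i}\ \cup\ D^mA^*D'^{\,m}.$$
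In each of these products, factorizations are unique. The induction hypothesis and Fact 2.4 handle all of them except the last. They also handle the restrictions of $\mu$ to $D^m$ and $D'^{\,m}$.

We are left with the words $w=uw'v\in\beta^{-1}(s)$ with $u\in D^m$ and $v\in D'^{\,m}$. Assume that such words exist. Let $r$ be the least rank of a matrix in $\mu(\beta^{-1}(J))$.

**The matrices $\mu(u)$ and $\mu(v)$ have rank $r$.** The word $u$ has a factor $t_1\cdots t_{2^d}$ in which all $t_i$ map to one idempotent $s'\in J$. By Lemma 2.1 and Fact 2.5, $\mu$ is triangularizable on $T=\beta^{-1}(s')$, and each diagonal entry vanishes everywhere or nowhere on $T$. Let $r'$ be the number of nonvanishing ones.

Every word of $\beta^{-1}(J)$ is a factor of a word of $T$, so $r\ge r'$. The $(r'+1)$-th exterior powers of the $\mu(t_i)$ are strictly triangular, of size at most $2^d$, so their product is zero. Hence $\mu(t_1\cdots t_{2^d})$ has rank at most $r'$. Both this matrix and $\mu(u)$ therefore have rank $r$. The argument for $v$ is the same.

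If $r=0$, we are done. Otherwise, fix one factor $e=t_1\cdots t_{2^d}$ as above, and write $\mu(e)=UV$. Let $g=g_e$ and $L=\{x\mid\beta(exe)\in J\}$. By (2.1) and the choice of $r$, the matrix $g(x)$ is invertible for $x\in L$.

**The entries of $g$ and $g^{-1}$, restricted to $L$, belong to $\mathcal C$.** For the second item, this follows from Lemma 6.5 and the result on determinants in Section 6.2.

For the third, choose $U$ and $V$ so that $G_e$ is diagonal. By aperiodicity, $\beta(exe)=\beta(e)$ for $x\in L$. So $eLe$ is a semigroup on which $\theta$ is triangular. The word $exe$ acts on the row space of $V$ as the diagonal matrix $g(\varepsilon)g(x)$. By Fact 2.5, for each $i$ there is a state $q$ with
$$g(\varepsilon)_{ii}\,g(x)_{ii}=\theta(exe)_{qq}\qquad\text{for all }x\in L .$$
Lemma 2.1(1) gives an aperiodic unambiguous automaton for $\theta(\cdot)_{qq}$. Inverting its weights gives one for the inverse on its support. The assertion follows by Fact 2.4.

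**End of the proof.** We may fix the values of $\beta(u)$ and $\beta(v)$, which lie in $J$. Choose words $b,b',c,c'$, depending only on these values, with $bub'\in L$ and $cvc'\in L$. Then $\beta(ebu)$ is $\mathcal L$-equivalent to $\beta(u)$, and $\beta(vc'e)$ is $\mathcal R$-equivalent to $\beta(v)$. It follows that $bwc'\in L$.

If $X$ has rank $r$ and $BXC$ is an invertible $r\times r$ matrix, a rank factorization of $X$ shows that $X=XC(BXC)^{-1}BX$. Applying this to $\mu(u)$ and $\mu(v)$ gives
$$\mu(w)=\Big(\mu(ub')\,U\,g(bub')^{-1}\Big)\;g(bwc')\;\Big(g(cvc')^{-1}\,V\,\mu(cv)\Big).$$
Each entry of $\mu(w)$ is thus a sum of products $\phi(u)\chi(w)\psi(v)$, with $\phi,\chi,\psi\in\mathcal C$. The factorization $w=uw'v$ in $D^mA^*D'^{\,m}$ is unique, so Fact 2.4 shows that these series belong to $\mathcal C$.

This completes the induction. Summing over $s\in M$ gives $f\in\mathcal C$, and Theorem 6.2 is proved. ∎

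## 7. Conclusion

Star-free covers can be built for any rating set of finite height. With vector spaces as ratings, they yield an effective characterization of weighted first-order logic over fields. Over the rationals, the definability problem has the same complexity as for languages. Together with the results of Bell and Smertnig, unambiguity, finite ambiguity and polynomial ambiguity are now decidable over number fields, with or without aperiodicity.

Several questions are not settled here. The procedures of Section 6 come with no complexity bound, and we have not estimated the size of an equivalent first-order sentence. Our constructions also use subtraction and division, so they do not decide definability with weights in $\mathbb N$ or in a tropical semiring.
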